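\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\def\M{{\mathcal{M}}}
\def\oM{{\overline{\mathcal{M}}}}
\def\cC{{\mathcal{C}}}
\def\cO{{\mathcal{O}}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Faber's conjecture via theta characteristics]
{Faber's intersection number conjecture via theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We derive Faber's intersection number conjecture from the fact that a curve has both even and odd theta characteristics. This fact forces a product of $g$ divisor classes to vanish, and Faber's formula follows from the difference of two such products. The argument uses only classical intersection theory and needs no combinatorial identities.
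\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Notations}
We work over $\mathbb C$ and fix $g\geq 2$. Chow rings have rational coefficients. We take them on smooth Deligne--Mumford quotient stacks, where the usual intersection theory applies~\cite{EdiGra2}.

Let $\oM_{g,n}$ be the moduli space of stable $n$-pointed curves of genus $g$. The curves with rational tails, that is, with a smooth component of genus $g$, form an open subset $\M^{rt}_{g,n}$. It has a proper forgetful map $\pi\colon\M^{rt}_{g,n}\to\M_g$. We write $\psi_i$ for the cotangent line classes and $\lambda_i$ for the Chern classes of the Hodge bundle. For $I\subset\{1,\dots,n\}$ with $|I|\geq 2$, let $\delta_I\in A^1(\M^{rt}_{g,n})$ be the divisor of curves with a node that cuts off a genus $0$ subcurve carrying exactly the points in $I$. We set $(-1)!!=1$.

\subsection{Faber's conjecture}
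The tautological ring $R^*(\M_g)\subset A^*(\M_g)$ is generated by the $\kappa$-classes. Equivalently, it is spanned by the classes $\pi_*(\psi_1^{d_1}\cdots\psi_n^{d_n})$ with $n\geq 1$ and all $d_i\geq 1$. Faber~\cite{Fab} conjectured that it vanishes above degree $g-2$, that $R^{g-2}(\M_g)\cong\Q$, and that multiplication into this degree is a perfect pairing. The first two statements are theorems of Looijenga~\cite{Loo} and Faber~\cite{Fab}. According to a recent preprint of Pixton~\cite{Pix2}, the third one fails for $g=25$.

Our subject is a further part of the conjecture, which prescribes the proportionalities in degree $g-2$. It is known as the intersection number conjecture. In terms of Hodge integrals it says that
\begin{equation}\label{eq:faber}
\int_{\oM_{g,n}}\lambda_g\lambda_{g-1}\prod_{i=1}^n\psi_i^{d_i}
=\frac{(2g-3+n)!\,(2g-3)!!}{(2g-2)!\prod_{i=1}^n (2d_i-1)!!}
\int_{\oM_{g,1}}\lambda_g\lambda_{g-1}\psi_1^{g-1}
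\end{equation}
whenever the $d_i$ are positive and add up to $g+n-2$.

\subsection{Top intersections}
Formula~\eqref{eq:faber} has several proofs. Getzler and Pandharipande~\cite{GetPan} deduced it from the Virasoro constraints for $\PP^2$, which were then established by Givental~\cite{Giv}. Liu and Xu~\cite{LiuXu} obtained it from Mumford's formula and the Witten--Kontsevich theorem. Goulden, Jackson, and Vakil~\cite{GouJacVak} treated $n\leq 3$ by virtual localization. Buryak and Shadrin~\cite{BurSha} proved the general case by solving a recursion for integrals over double ramification cycles. Another proof, based on the Faber--Zagier relations, follows from Pixton's thesis~\cite{Pix1} together with~\cite{PPZ}.

The two most recent proofs that we know of are short, but they rest on substantial theory. Garcia-Failde and Zagier~\cite{GarZag} prove a combinatorial identity to which~\eqref{eq:faber} was reduced in~\cite{GKLS}. That reduction uses the half-spin relations, which come from Witten's $r$-spin class and the classification of semisimple cohomological field theories. Blot, Shadrin, and Singh~\cite{BloShaSin} combine the work of Oberdieck and Pixton on the Gromov--Witten theory of an elliptic curve, including the holomorphic anomaly equation, with a computation on double ramification cycles.

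The proof below uses neither virtual classes, nor integrable hierarchies, nor double ramification cycles, and there is no sum to evaluate. Its most advanced tool is the Grothendieck--Riemann--Roch theorem for a family of curves. It gives the proportionalities directly in the Chow ring of $\M^{rt}_{g,n}$. Looijenga's bounds on $R^*(\M_g)$ are not assumed, and they come out as a by-product.

\subsection{Theta characteristics}
A theta characteristic on a smooth curve $C$ is a line bundle $L$ with $L^{\otimes 2}\cong\omega_C$. It is called even or odd according to the parity of $h^0(C,L)$. There are $2^{g-1}(2^g+1)$ even and $2^{g-1}(2^g-1)$ odd ones~\cite{Mum1}. We only need to know that both kinds exist.

Theta characteristics account for the double factorials in~\eqref{eq:faber}. On a family of smooth pointed curves $(C,x)$, the bundle with fiber $H^0(L|_{dx})$ has Chern roots $\frac12\psi,\frac32\psi,\dots,\frac{2d-1}{2}\psi$, so its top Chern class is $2^{-d}(2d-1)!!\,\psi^d$.

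Now let $D$ be any effective divisor of degree $g$. The spaces $H^0(L|_D)$ and $H^0(L(D))$ are maximal isotropic subspaces of one quadratic space. In a family, their top Chern classes therefore agree up to a sign, and the sign changes with the parity of $L$. On the other hand, both classes are given by formulas that involve only $c_1(L)=\frac12c_1(\omega)$ and do not see the parity. Hence both vanish. Comparing two divisors $D$ that differ in one point, we obtain a two-term relation that moves one power of $\psi$ from one marked point to another. This relation gives~\eqref{eq:faber}.

The ingredients have the following sources. The pair of isotropic subspaces is Mumford's~\cite{Mum1}, and De Concini and Pragacz~\cite{DeCPra} used his construction to compute cycle classes on Prym varieties. The comparison of top Chern classes was conjectured by Fulton and proved by Edidin and Graham~\cite{EdiGra1}. The idea of extracting tautological relations from bundles of jets along a moving divisor goes back to Faber~\cite{Fab}, who used $\omega$ in place of $L$. Products of $n-1$ distinct $\psi$-classes are used to remove boundary terms by Buryak, Shadrin, and Zvonkine~\cite{BurShaZvo}. What we add is the vanishing obtained by comparing the two parities, and the deduction of~\eqref{eq:faber} from it.

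\subsection{Organization of the paper}
Section~\ref{sec:theta} contains the vanishing statement. In section~\ref{sec:psi} we turn it into the two-term relation, and in section~\ref{sec:faber} we deduce Faber's formula.

\section{A relation from theta characteristics}\label{sec:theta}

In this section $p\colon\cC\to B$ is any family of smooth projective curves of genus $g$ over a smooth connected base, and $K=c_1(\omega_p)$. We use the same letter for a section of $p$ and for the corresponding divisor on $\cC$. For sections $y_1,\dots,y_m$, which may meet or coincide, put
\[
e(y_1,\dots,y_m):=\prod_{j=1}^m y_j^*\left(K-2y_1-\dots-2y_{j-1}\right)\in A^m(B).
\]
We will show that this class is zero for $m=g$.

\subsection{Isotropic subbundles}
The following general fact is~\cite[Theorem~1(c)]{EdiGra1}. We include a proof in section~\ref{sec:proof-lemma}.

\begin{lemma}\label{lemma:isotropic}
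Let $S$ be smooth and connected, and let $V$ be a vector bundle of rank $2g$ on $S$ with a non-degenerate symmetric form $V\otimes V\to\cO_S$. Let $E,F\subset V$ be isotropic subbundles of rank $g$, and let $w=\dim(E_s\cap F_s)$ for some point $s\in S$. Then
\[
c_g(E^\vee)=(-1)^w c_g(F).
\]
\end{lemma}

\subsection{Vanishing}

\begin{proposition}\label{prop:vanishing}
For any sections $y_1,\dots,y_g$ of $p$, we have $e(y_1,\dots,y_g)=0$ in $A^g(B)$.
\end{proposition}

\begin{proof}
Write $e=e(y_1,\dots,y_g)$ and $D=y_1+\dots+y_g$. Consider the stack that parametrizes a point $b\in B$, a line bundle on $\cC_b$, and an isomorphism of its square with $\omega_{\cC_b}$. It is proper and \'etale over $B$. Let $q\colon S\to B$ be any of its connected components. The map $q$ has positive degree, so $q^*$ is injective on rational Chow groups by the projection formula.

We keep the notation $p$, $y_j$, $D$, $K$ after the base change to $S$. The family now carries a line bundle $L$ with $L^{\otimes2}\cong\omega_p$. Following~\cite{Mum1}, set
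\[
V=p_*\bigl(L(D)/L(-D)\bigr),\qquad
E=p_*\bigl(L/L(-D)\bigr),\qquad
F=p_*L(D).
\]
Then $V$ is a vector bundle of rank $2g$, and $E$ is a subbundle of rank $g$. On each fiber $L(-D)$ has degree $-1$. Thus $H^0(L(-D))=0$, and $H^1(L(D))=0$ by Serre duality. The second equality shows that $F$ is a vector bundle of rank $g$ whose formation commutes with base change. The first one shows that $F\to V$ is injective on all fibers, so $F$ is a subbundle as well.

Multiplication followed by the sum of residues defines a symmetric form
\[
V\otimes V\longrightarrow p_*\bigl(\omega_p(2D)/\omega_p\bigr)\longrightarrow R^1p_*\omega_p\cong\cO_S.
\]
It is non-degenerate. Indeed, a point of multiplicity $k$ in a fiber of $D$, with local coordinate $z$, contributes an orthogonal summand with basis $z^a\sqrt{dz}$, $-k\leq a<k$. The pairing of $z^a\sqrt{dz}$ and $z^b\sqrt{dz}$ is $1$ if $a+b=-1$ and $0$ otherwise.

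The subbundle $E$ is isotropic because regular differentials have no residues, and $F$ is isotropic by the residue theorem. A section of $L(D)$ on a fiber $\cC_s$ maps to $E_s$ exactly when it has no poles, so $E_s\cap F_s=H^0(\cC_s,L_s)$. By lemma~\ref{lemma:isotropic},
\begin{equation}\label{eq:sign}
c_g(E^\vee)=(-1)^{h^0(\cC_s,L_s)}\,c_g(F)\qquad\text{for any } s\in S.
\end{equation}

Both Chern classes come from $B$. The bundle $E$ has a filtration whose quotients are the line bundles $y_j^*L(-y_1-\dots-y_{j-1})$, $j=1,\dots,g$. Since $c_1(L)=K/2$, we get $c_g(E^\vee)=(-2)^{-g}q^*e$. For $F$, the Grothendieck--Riemann--Roch theorem gives
\[
\operatorname{ch}(F)=p_*\left(\exp\left(D+\frac K2\right)\frac{K}{\exp(K)-1}\right).
\]
The right hand side is the pull-back of the class on $B$ defined by the same formula. Hence $c_g(F)=q^*f$ for a class $f\in A^g(B)$ that does not depend on the component $S$.

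Since $q^*$ is injective, equation~\eqref{eq:sign} yields
\[
(-2)^{-g}e=(-1)^{h^0(\cC_s,L_s)}f\qquad\text{in } A^g(B).
\]
Taking for $s$ an even theta characteristic, we find $(-2)^{-g}e=f$. Taking an odd one, we find $(-2)^{-g}e=-f$. So $e=0$.
\end{proof}

\subsection{Proof of lemma~\ref{lemma:isotropic}}\label{sec:proof-lemma}
As in~\cite{EdiGra1}, we compute on the associated bundle of quadrics.

\begin{proof}
Let $\PP(V)$ be the bundle of lines in $V$, and let $h=c_1(\cO(1))$. The isotropic lines form a smooth divisor $Q$ of class $2h$, which contains $\PP(E)$ and $\PP(F)$. Let $\gamma\in A^{g-1}(Q)$ be the class of $\PP(E)$.

In $\PP(V)$, the subbundle $\PP(E)$ is the zero locus of a regular section of $(V/E)\otimes\cO(1)\cong E^\vee\otimes\cO(1)$. Restricting its class to $Q$ and using the self-intersection formula, we obtain
\[
h^g+c_1(E^\vee)h^{g-1}+\dots+c_g(E^\vee)=2h\gamma.
\]
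Restrict this equation further to $\PP(F)$. The ring $A^*(\PP(F))$ is a free $A^*(S)$-module with basis $1,h,\dots,h^{g-1}$, and
\[
h^g=-c_1(F)h^{g-1}-\dots-c_g(F).
\]
Let $m\in A^0(S)=\Q$ be the coefficient of $h^{g-1}$ in $\gamma|_{\PP(F)}$. Comparing the coefficients of the basis element $1$, we get
\[
c_g(E^\vee)-c_g(F)=-2m\,c_g(F).
\]

Restriction to a fiber shows that $m$ is the intersection number of $\PP(E_s)$ and $\PP(F_s)$ in the quadric $Q_s$. Recall that the maximal isotropic subspaces of $V_s$ form two connected families, distinguished by the parity of the dimension of their intersection with $E_s$ \cite[Chapter~6, \S1]{GriHar}. To compute $m$, we may thus move $F_s$ in its family until $w$ becomes $0$ or $1$. In the first case the two linear spaces are disjoint, and $m=0$. In the second case they meet transversally at one point, and $m=1$. Hence $1-2m=(-1)^w$.
\end{proof}

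\section{A relation between $\psi$-classes}\label{sec:psi}

We now apply proposition~\ref{prop:vanishing} to $B=\M^{rt}_{g,n}$. Let $p\colon\cC\to B$ be the pull-back of the universal curve $\M_{g,1}\to\M_g$. Its fibers are the genus $g$ components of the pointed curves. Forgetting all marked points except the $i$-th one defines a section $x_i$ of $p$.

\subsection{Boundary terms}
We need two standard facts about the divisors $\delta_I$. For the second one, compare~\cite[Proposition~2.1]{BurShaZvo}.

\begin{lemma}\label{lemma:divisor}
For integers $k_1,\dots,k_n$, put $k_I=\sum_{j\in I}k_j$. Then
\[
x_i^*\Bigl(K-2\sum_{j=1}^n k_jx_j\Bigr)=(2k_i+1)\psi_i-\sum_{I\ni i}(2k_I+1)\delta_I.
\]
\end{lemma}

\begin{proof}
This is a linear combination of the equalities
\[
x_i^*K=\psi_i-\sum_{I\ni i}\delta_I,\qquad
x_i^*x_i=-x_i^*K,\qquad
x_i^*x_j=\sum_{I\supset\{i,j\}}\delta_I\quad(j\neq i).
\]
The first is the formula for the pull-back of the $\psi$-class from $\M_{g,1}$. The second is the self-intersection formula. The third is the formula for the pull-back of the boundary divisor of $\M^{rt}_{g,2}=\M_{g,1}\times_{\M_g}\M_{g,1}$, which is the diagonal.
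\end{proof}

\begin{lemma}\label{lemma:boundary}
Let $I,J\subset\{1,\dots,n\}$, with $|I|\geq 2$ and $|I\setminus J|\leq 1$. Then $\delta_I\prod_{j\in J}\psi_j=0$.
\end{lemma}

\begin{proof}
The divisor $\delta_I$ is isomorphic to $\oM_{0,|I|+1}\times\M^{rt}_{g,n-|I|+1}$. At least $|I|-1$ of the classes $\psi_j$, $j\in J$, restrict to pull-backs from the first factor, whose dimension is $|I|-2$.
\end{proof}

\subsection{Moving a $\psi$-class}

\begin{proposition}\label{prop:move}
Let $n\geq 2$, and let $k_1,\dots,k_n$ be non-negative integers with sum $g-1$. Then in $A^{g+n-2}(\M^{rt}_{g,n})$ we have
\[
\bigl((2k_1+1)\psi_1-(2k_2+1)\psi_2\bigr)\,\psi_3\cdots\psi_n\prod_{i=1}^n\psi_i^{k_i}=0.
\]
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_{g-1}$ be a list in which each $x_i$ occurs $k_i$ times. Put
\[
e=e(y_1,\dots,y_{g-1}),\qquad \ell_i=x_i^*\Bigl(K-2\sum_{j=1}^n k_jx_j\Bigr).
\]
Proposition~\ref{prop:vanishing} with $y_g=x_i$ says that $e\,\ell_i=0$. In particular,
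\begin{equation}\label{eq:difference}
e\,(\ell_1-\ell_2)\,\psi_3\cdots\psi_n=0.
\end{equation}

By lemma~\ref{lemma:divisor}, the divisors $\delta_I$ with $I\supset\{1,2\}$ cancel in $\ell_1-\ell_2$. For those that remain, $I$ contains exactly one of the indices $1$ and $2$. They are annihilated by $\psi_3\cdots\psi_n$, by lemma~\ref{lemma:boundary}. So equation~\eqref{eq:difference} reads $e\rho=0$, where
\[
\rho=\bigl((2k_1+1)\psi_1-(2k_2+1)\psi_2\bigr)\,\psi_3\cdots\psi_n.
\]

Each of the two terms of $\rho$ contains $n-1$ distinct $\psi$-classes. By lemma~\ref{lemma:boundary} again, $\rho\,\delta_I=0$ for every $I$. Thus we only need to know $e$ modulo the ideal generated by the $\delta_I$. By lemma~\ref{lemma:divisor}, the factor of $e$ that comes from the $a$-th occurrence of $x_i$ in the list is congruent to $(2a-1)\psi_i$. Therefore
\begin{equation}\label{eq:leading}
e\equiv\prod_{i=1}^n(2k_i-1)!!\,\psi_i^{k_i},
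\end{equation}
and $e\rho=0$ is a non-zero multiple of the required relation.
\end{proof}

\section{Faber's conjecture}\label{sec:faber}

It remains to collect the powers of $\psi$ at one marked point and to integrate.

\begin{theorem}\label{thm:main}
Let $g\geq 2$ and $n\geq 1$, and let $d_1,\dots,d_n$ be positive integers with sum $g+n-2$. Then
\begin{equation}\label{eq:classes}
\prod_{i=1}^n(2d_i-1)!!\,\psi_i^{d_i}=(2g-3)!!\,\psi_1^{g-1}\psi_2\cdots\psi_n
\end{equation}
in $A^{g+n-2}(\M^{rt}_{g,n})$. In particular, the push-forward of the left hand side to $\M_g$ is the same for all $d_1,\dots,d_n$. Moreover, formula~\eqref{eq:faber} holds.
\end{theorem}

\begin{proof}
Suppose that $n\geq 2$ and $d_2\geq 2$. Take $k_1=d_1$, and $k_i=d_i-1$ for $i\geq 2$. These numbers add up to $g-1$, and proposition~\ref{prop:move} gives
\[
(2d_1+1)\,\psi_1^{d_1+1}\psi_2^{d_2-1}\prod_{i\geq 3}\psi_i^{d_i}
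=(2d_2-1)\,\psi_1^{d_1}\psi_2^{d_2}\prod_{i\geq 3}\psi_i^{d_i}.
\]
So the left hand side of~\eqref{eq:classes} is unchanged when $(d_1,d_2)$ is replaced by $(d_1+1,d_2-1)$. By symmetry, the same is true for $(d_1,d_i)$ whenever $i\geq 2$ and $d_i\geq 2$. After finitely many such steps the exponents become $(g-1,1,\dots,1)$. This proves~\eqref{eq:classes}.

To pass to integrals, we recall an observation of Faber~\cite{Fab}. The complement of $\M^{rt}_{g,n}$ in $\oM_{g,n}$ is covered by the gluing maps from $\oM_{g-1,n+2}$ and from the products $\oM_{a,n_1+1}\times\oM_{b,n_2+1}$, where $a+b=g$, $n_1+n_2=n$, and $a,b\geq 1$. The class $\lambda_g\lambda_{g-1}$ pulls back to zero under each of these maps. In the first case the Hodge bundle has a trivial quotient, so $\lambda_g=0$. In the second case the pull-back is
\[
\lambda_a^2\otimes\lambda_b\lambda_{b-1}+\lambda_a\lambda_{a-1}\otimes\lambda_b^2,
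\]
and the square of the top $\lambda$-class is zero in every positive genus~\cite{Mum2}.

By excision, the difference of the two sides of~\eqref{eq:classes} on $\oM_{g,n}$ is a sum of push-forwards under these gluing maps. It is therefore annihilated by $\lambda_g\lambda_{g-1}$, and
\[
\int_{\oM_{g,n}}\lambda_g\lambda_{g-1}\prod_{i=1}^n\psi_i^{d_i}
=\frac{(2g-3)!!}{\prod_{i=1}^n(2d_i-1)!!}
\int_{\oM_{g,n}}\lambda_g\lambda_{g-1}\psi_1^{g-1}\psi_2\cdots\psi_n.
\]
Finally, the dilaton equation removes the points $n,n-1,\dots,2$ from the last integral. This produces the factor
\[
(2g-3+n)(2g-4+n)\cdots(2g-1)=\frac{(2g-3+n)!}{(2g-2)!},
\]
and we arrive at~\eqref{eq:faber}.
\end{proof}

\begin{remark}
For $g=4$ and $n=2$, equation~\eqref{eq:classes} gives $9\psi_1^2\psi_2^2=15\psi_1^3\psi_2$. Its push-forward to $\M_4$ is $9(\kappa_1^2+\kappa_2)=105\kappa_2$, which is the known relation $\kappa_1^2=\frac{32}{3}\kappa_2$.
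\end{remark}

\begin{remark}
The same argument recovers Looijenga's bounds on $R^*(\M_g)$. By~\eqref{eq:classes} and the dilaton equation, $R^{g-2}(\M_g)$ is spanned by $\kappa_{g-2}$. Now let $d_1,\dots,d_n$ be positive with sum at least $g+n-1$. Choose $0\leq k_1\leq d_1$, and $0\leq k_i\leq d_i-1$ for $i\geq 2$, so that $\sum k_i=g$. Congruence~\eqref{eq:leading} holds for lists of any length, and for length $g$ its left hand side is zero by proposition~\ref{prop:vanishing}. Multiplying by $\psi_2\cdots\psi_n$ and using lemma~\ref{lemma:boundary}, we get $\psi_2\cdots\psi_n\prod\psi_i^{k_i}=0$. Hence $\prod\psi_i^{d_i}=0$, and $R^j(\M_g)=0$ for $j\geq g-1$.
\end{remark}

\end{document}
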